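\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\wrt}{\,{\rm d}}

\begin{document}

\title{Large Fourier coefficients in convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend S.~V.~Kislyakov's theorem on the coefficients of functions in
the bidisc algebra to functions with spectrum in an arbitrary plane
convex set, and give a counterexample to the corresponding statement in
three dimensions.
\end{abstract}

\maketitle

The coefficient problem asks how large the Fourier coefficients of a
continuous function can be. For a subset $K$ of $\R^d$, let $C_K$ be the
space of continuous functions on $\T^d$ whose spectrum lies in $K$. We
say that $K$ has the \emph{majorization property}, with constant $B$, if
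for every $a$ in $\ell^2(K\cap\Z^d)$ there is a function $F$ in $C_K$
such that
\begin{equation}\label{f: major}
\norm{F}_\infty\leq B\norm{a}_2
\quad\text{and}\quad
|\hat F(\xi)|\geq|a(\xi)|\qquad\forall\xi\in K\cap\Z^d .
\end{equation}
K.~de Leeuw, J.-P.~Kahane and Y.~Katznelson \cite{dLKK} proved that the
whole space has this property.

Restricting the spectrum makes the problem harder. S.~V.~Kislyakov
\cite{K1} established \eqref{f: major} for the half-line and the
quadrant, that is, for the disc and bidisc algebras (see also \cite{B}),
and in \cite{K2} he took up the question of which other spectra are
allowed. Random signs and the Salem--Zygmund inequality give
\eqref{f: major} for every subset of a cube of side $R\geq2$, but with
$B$ of order $(\log R)^{1/2}$; see \cite{DMP} for recent results with
losses of this kind. As far as we know, the question has remained open
for convex sets with curved boundary, and no convex set was known to
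fail. Even for discs in the plane it was not known whether $B$ may be
taken independent of the radius. The usual arguments rely on estimates
for Riesz projections, and by C.~Fefferman's theorem \cite{Fe} the
projections associated with discs are not uniformly bounded on $L^p$ for
any $p\neq2$.

Our first aim is to answer the question in the plane.

\smallskip
\emph{Every convex subset of $\R^2$ has the majorization property, with
a constant that does not depend on the set.}
\smallskip

\noindent
The proof uses no singular integrals, and it does not assume the
theorems for the disc and the bidisc. Our second aim is to show that
nothing of this result survives in three dimensions.

\smallskip
\emph{Let $K$ be the closed convex set}
\begin{equation}\label{f: K}
\{\xi\in\R^3:\xi_1\geq0,\ \xi_3\geq0,\ \xi_1^2\leq\xi_2,\
\xi_2^2\leq\xi_1\xi_3\}.
\end{equation}
\emph{Then the points $(4^k,16^k,64^k)$ lie in $K$, and}
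\begin{equation}\label{f: Sidon}
\sum_{k=1}^\infty|\hat F(4^k,16^k,64^k)|\leq2\norm{F}_\infty
\qquad\forall F\in C_K .
\end{equation}

\noindent
Thus the convex subsets of $\R^d$ all have the majorization property if
and only if $d\leq2$. Intersecting $K$ with a cube shows that, when
$d\geq3$, the order $(\log R)^{1/2}$ cannot be improved for convex sets.

Corners are not the cause of the failure. We also construct a convex body
in $\R^3$ with $C^\infty$ boundary, whose Gaussian curvature is positive
except at one point, and whose dilates do not satisfy \eqref{f: major}
with a common constant. This body bears on a related problem.
V.~A.~Yudin \cite{Y} and J.~J.~F.~Fournier \cite{Fo} showed that the
$\ell^2$ norm of the coefficients of a trigonometric polynomial along a
strictly convex plane curve is controlled by the mean of its modulus,
provided that the coefficients vanish on one side of the curve. For
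coefficients that vanish on the inside, our example rules out any such
$\ell^q$ estimate, with $q$ finite, in three dimensions. We prove nothing
about coefficients that vanish on the outside, and we do not decide the
majorization property for the orthant or for Euclidean balls when
$d\geq3$.

Several ingredients are borrowed. The counterexample rests on Riesz
products, as in Sidon's theorem. The final iteration is essentially that
of \cite{dLKK}, and exponentials of analytic functions with positive real
part are a standard means of truncation; compare \cite{B,K1}. Our
induction resembles the broad and narrow decomposition of J.~Bourgain and
L.~Guth \cite{BG}. The $L^2$ bound for a measure dominated by two
transversal measures is a Fourier analytic relative of a theorem of
D.~Bate and T.~Orponen \cite{BO}.

Haar measures are normalized, and $C$ denotes an absolute constant, which
may change from line to line.

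\subsection{A counterexample in three dimensions}

Call a vector $m$ in $\{-1,0,1\}^n$ \emph{admissible} if $\sum m_k=1$ and
$m$ has more than one nonzero entry. Say that distinct points
$\lambda_1,\dots,\lambda_n$ of a set $K$ are \emph{isolated} in $K$ if
$\sum m_k\lambda_k\notin K$ for every admissible $m$. Given such points,
and complex numbers $b_k$ of modulus at most one, put
\begin{equation}\label{f: Riesz}
g(\theta)=\frac1\pi\int_0^{2\pi}e^{-it}\prod_{k=1}^n
\bigl(1+\re(b_ke^{it}e^{i\lambda_k\cdot\theta})\bigr)\wrt t .
\end{equation}
The coefficient of $g$ at $\lambda_k$ is $b_k$, and all its other
frequencies lie outside $K$.

The product in \eqref{f: Riesz} is nonnegative, and its mean in
$(t,\theta)$ is one. Indeed, any further contribution to the mean would
come from a nonzero $m$ in $\{-1,0,1\}^n$ with $\sum m_k=0$ and
$\sum m_k\lambda_k=0$. Choosing $j$ with $m_j=-1$, we would have
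$\lambda_j=\sum_{k\neq j}m_k\lambda_k$, which is impossible for distinct
isolated points. Hence the mean of $|g|$ is at most $2$. If the
$\lambda_k$ are lattice points, we may integrate $F$ against $\bar g$ and
choose the $b_k$ suitably, to obtain
\begin{equation}\label{f: isolated}
\sum_{k=1}^n|\hat F(\lambda_k)|\leq2\norm{F}_\infty
\qquad\forall F\in C_K .
\end{equation}
In particular, \eqref{f: major} then forces $B\geq\sqrt n/2$.

Now let $K$ be the set \eqref{f: K}. It is convex, being the intersection
of a parabolic cylinder and a convex quadratic cone. Write $t_k=4^k$ and
$\lambda_k=(t_k,t_k^2,t_k^3)$. To prove \eqref{f: Sidon}, it suffices to
show that $\lambda_1,\dots,\lambda_n$ are isolated in $K$ for every $n$.
If $T>0$, then each $\xi$ in $K$ satisfies
\begin{equation}\label{f: planes}
T^2-2T\xi_1+\xi_2\geq0
\quad\text{and}\quad
T^2\xi_1-2T\xi_2+\xi_3\geq0,
\end{equation}
and both expressions vanish at $(T,T^2,T^3)$.

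Suppose that $m$ is admissible and $\xi=\sum m_k\lambda_k$. Let $k$ be
the largest index for which $m_k\neq0$, and let $j$ be the next largest.
If $m_k=-1$, then $\xi_2<0$, so $\xi\notin K$. Otherwise, put $T=t_k$,
$s=t_j$ and $u=\xi-\lambda_k$. Then $s\leq T/4$, all the coordinates of
$u$ have the sign of $m_j$, and
\[
|u_1|\geq\tfrac23s,\qquad |u_2|\leq\tfrac{16}{15}s^2\leq\tfrac4{15}Ts .
\]
When $m_j=1$, the first expression in \eqref{f: planes} is
\[
-2Tu_1+u_2\leq\bigl(-\tfrac43+\tfrac4{15}\bigr)Ts<0 .
\]
When $m_j=-1$, the second is
\[
T^2u_1-2Tu_2+u_3\leq\bigl(-\tfrac23+\tfrac8{15}\bigr)T^2s<0 .
\]
In each case $\xi\notin K$, and \eqref{f: Sidon} follows.

\subsection{A counterexample with smooth boundary}

Say that a convex function $\varphi$ on $\R^2$ is \emph{$n$-good} if
there are distinct points $p_1,\dots,p_n$ such that
\begin{equation}\label{f: good}
\varphi\Bigl(\sum m_kp_k\Bigr)>\sum m_k\varphi(p_k)
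\qquad\text{for all admissible }m .
\end{equation}
This means that the points $(p_k,\varphi(p_k))$ are isolated in the
epigraph of $\varphi$. The inequalities \eqref{f: good} involve the
values of $\varphi$ at finitely many points, which we call test points,
and they are stable under small changes in these values. Since
$\sum m_k=1$, they are also preserved if we make an invertible affine
change of variables, add an affine function, or multiply by a positive
constant.

Let $P$ be the region $\{p\in\R^2:p^{(2)}\geq(p^{(1)})^2\}$. The three
cases above show that, for each admissible sum $\xi$, either
$(\xi_1,\xi_2)\notin P$ or $\xi_3<2t_k\xi_2-t_k^2\xi_1$ for some $k$. The
convex function
\[
p\mapsto\max_{1\leq k\leq n}\bigl(2t_kp^{(2)}-t_k^2p^{(1)}\bigr)
+L\operatorname{dist}(p,P)
\]
takes the value $t_k^3$ at $(t_k,t_k^2)$, so it is $n$-good when $L$ is
large. We may mollify it, and then add a steep affine function, to get a
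smooth $n$-good function that exceeds $1$ at all test points and is less
than $-1$ at some other point. Compose this with a smooth, nondecreasing,
convex function that vanishes on $(-\infty,-1]$ and is the identity on
$[1,\infty)$. After a translation and a dilation, we have a nonnegative,
smooth, $n$-good function that vanishes near the origin, and whose test
points are as close to the origin as we please.

Fix a smooth function $\beta$ on $\R$ that vanishes on $(-\infty,1]$ and
satisfies $\beta''>0$ on $(1,\infty)$. We choose
$\varphi_3,\varphi_4,\dots$ in turn. Take an $n$-good function as above
whose test points lie in the disc $|p|<1/2$, in a neighbourhood of the
origin on which all the earlier functions vanish. Add a multiple of
$\beta(n^2|p|^2)$ that is positive but small enough to preserve
\eqref{f: good}. Let $\varphi_n$ be a positive multiple of the result, so
small that its $C^n$ norm on the disc $|p|\leq n$ is at most $2^{-n}$,
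and that it changes each of the inequalities secured at earlier stages by
at most $2^{-n}$ times its original margin. Then
$\varphi=\sum\varphi_n$ is smooth, nonnegative and convex, its Hessian is
positive definite away from the origin, and it is $n$-good for all
$n\geq3$. The corresponding points of its graph lie in the open unit
ball.

Finally, let
\[
D=\{(p,z)\in\R^2\times\R:\varphi(p)+\beta(|p|^2+z^2)-z\leq0\}.
\]
The defining function is convex, tends to infinity at infinity, and is
negative at $(0,1/2)$, so $D$ is a convex body with smooth boundary.
Outside the closed unit ball, the Hessian of the defining function is
positive definite. On that ball, the boundary agrees to infinite order
with the graph of $\varphi$. Hence the Gaussian curvature is positive
except at the origin.

As $D$ is contained in the epigraph of $\varphi$, its boundary contains
$n$ points that are isolated in $D$, for every $n\geq3$. By
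\eqref{f: Riesz}, there is an almost periodic trigonometric polynomial,
of mean modulus at most $2$, whose coefficients vanish in the interior of
$D$ and are equal to $1$ at $n$ boundary points. This excludes the
$\ell^q$ estimates mentioned above. The points remain isolated if we move
them slightly, to rational points inside $D$. Clearing denominators and
using \eqref{f: isolated}, we see that some dilate of $D$ requires
$B\geq\sqrt n/2$ in \eqref{f: major}.

\subsection{Functions with positive real part and spectra in two cones}

The following fact is what distinguishes the plane.

\smallskip
\emph{Let $\Gamma_1$ and $\Gamma_2$ be closed convex cones in $\R^2$,
neither containing a line, such that $\Gamma_1$, $-\Gamma_1$, $\Gamma_2$
and $-\Gamma_2$ cover $\R^2$. Let $\psi$ be a nonnegative continuous
function on $\T^2$, not identically zero. Then there are trigonometric
polynomials $G_1$ and $G_2$, with spectra in $\Gamma_1$ and $\Gamma_2$
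respectively, such that}
\begin{equation}\label{f: cones}
\re G_i\geq0,\qquad \re G_1+\re G_2\geq\psi,\qquad
0\leq\hat G_i(0)\leq2\norm{\psi}_2 .
\end{equation}

To see this, let $X_i$ be the space of real trigonometric polynomials
with spectrum in $\Gamma_i\cup-\Gamma_i$. Each element of $X_i$ is the
real part of a polynomial with spectrum in $\Gamma_i$ and real constant
term. For real continuous $f$, define
\[
\rho(f)=\inf\Bigl\{\int_{\T^2}(u_1+u_2):
u_i\in X_i,\ u_i\geq0,\ u_1+u_2\geq f\Bigr\}.
\]
It is enough to show that $\rho(\psi)\leq\norm{\psi}_2$. The functional
$\rho$ is finite and sublinear, so the Hahn--Banach theorem provides a
linear functional $\sigma\leq\rho$ with $\sigma(\psi)=\rho(\psi)$. Since
$\rho(f)=0$ when $f\leq0$, this functional is a positive measure.

If $u\in X_i$ and $u\geq0$, then $\sigma(u)\leq\rho(u)\leq\int u$. Thus
$u\mapsto\int u-\sigma(u)$ is a positive functional on $X_i$. As $X_i$
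contains the constants, it extends to a positive measure $\nu_i$. The
measure $\mu_i=\sigma+\nu_i$ agrees with Haar measure on $X_i$, so
$\hat\mu_i(0)=1$ and $\hat\mu_i$ vanishes at all other lattice points of
$\Gamma_i\cup-\Gamma_i$. Consequently the spectra of $\mu_1$ and $\mu_2$,
which are symmetric sets, meet only at the origin. If $k_n$ is the
Fej\'er kernel on $\T^2$, then $0\leq k_n*\sigma\leq k_n*\mu_i$, whence
\[
\int_{\T^2}(k_n*\sigma)^2\leq\int_{\T^2}(k_n*\mu_1)(k_n*\mu_2)=1 .
\]
Therefore
$\rho(\psi)=\lim_n\int\psi\,(k_n*\sigma)\leq\norm{\psi}_2$, as required.

We also note that, if $G$ is a trigonometric polynomial with spectrum in
a closed convex cone containing no line, and if $\re G\geq0$ and
$\hat G(0)$ is real, then $e^{-G}$ has spectrum in the same cone, modulus
at most one, and mean $e^{-\hat G(0)}$. Hence
\begin{equation}\label{f: exp}
\norm{1-e^{-G}}_2^2\leq2-2e^{-\hat G(0)}\leq2\hat G(0).
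\end{equation}

\subsection{An approximate solution above a convex curve}

For $F$ in $L^2(\T^2)$ and $a$ in $\ell^2(\Z^2)$, let
\[
\delta(F,a)=\bigl\Vert\,|\hat F|-|a|\,\bigr\Vert_2 .
\]
This is the distance in $L^2$ from $F$ to the set of functions whose
coefficients have modulus $|a|$. It is unchanged when $F$ is translated.
If finitely many sequences $a_k$ have disjoint supports, then averaging
over signs shows that there is a choice of signs for which
\begin{equation}\label{f: signs}
\delta\Bigl(\sum\pm F_k,\sum a_k\Bigr)^2\leq\sum\delta(F_k,a_k)^2 .
\end{equation}

Fix any affine coordinates $(x,y)$ in the frequency plane; they need have
no relation to the lattice. Write $(u_1,u_2)$ for the components of a
displacement $u$ in these coordinates, and let $v$ be the vector such
that $u\cdot v=u_1$ for all $u$. Let $\varphi$ be a strictly convex
function on an open interval. For a compact subinterval $I$, define the
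convex set
\[
S_I=\{(x,y):x\in I,\ y\geq\varphi(x)\}.
\]
We shall prove the following assertion, in which $A$ is an absolute
constant.

\smallskip
\emph{Suppose that $0<\varepsilon<1$, and that $a$ is supported in a
finite set of lattice points of $S_I$, no two of which have the same
$x$-coordinate. Then there is a function $F$ with absolutely convergent
Fourier series and spectrum in $S_I$ such that}
\begin{equation}\label{f: approx}
\norm{F}_\infty\leq A\varepsilon^{-2}\norm{a}_2
\quad\text{and}\quad
\delta(F,a)\leq\varepsilon\norm{a}_2 .
\end{equation}

We argue by induction on the size of the support of $a$, for all $I$ and
$\varepsilon$ at once. The case $a=0$ is trivial, so assume that
$\norm{a}_2=1$. Put $N=2^{12}$, and give each lattice point $\xi$ the
mass $|a(\xi)|^2$. Moving from left to right, cut $I$ whenever the mass
accumulated since the previous cut first exceeds $1/N$. This divides $I$
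into at most $N$ intervals $I_k$, and the mass above the interior of each
is at most $1/N$. Let $a_k$ be the restriction of $a$ to the points above
the interior of $I_k$, and discard those $k$ for which $a_k=0$. The rest
of $a$ is supported in at most $N+1$ points, so the polynomial $F_0$ with
these coefficients satisfies $\norm{F_0}_\infty\leq\sqrt{N+1}$.

Each $a_k$ has smaller support than $a$. The inductive hypothesis, with
$\varepsilon/2$ in place of $\varepsilon$, gives functions $F_k$ with
spectra in $S_{I_k}$ such that
\begin{equation}\label{f: children}
\norm{F_k}_\infty\leq M:=\frac{4A\varepsilon^{-2}}{\sqrt N},\qquad
\delta(F_k,a_k)\leq\frac\varepsilon2\norm{a_k}_2,\qquad
\norm{F_k}_2\leq2\norm{a_k}_2 .
\end{equation}
We shall multiply these by damping factors so that, at any point, the
large ones contribute at most $7M$ in all. Let $h$ be a positive
threshold, to be fixed below. Write $w_k$ for the length of $I_k$, and
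number the intervals so that $w_1\leq w_2\leq\cdots$.

Fix $j$. For $k>j$, let $J_k$ be the interval obtained by extending $I_k$
by $w_j$ at each end, and let $Q_j$ be the set of those $k>j$ for which
$J_k\subseteq I$. Because $w_k\geq w_j$, at most two indices $k>j$ are
missing from $Q_j$, one at each end of $I$. For $k$ in $Q_j$, let $s_k^-$
be the right derivative of $\varphi$ at the left endpoint of $J_k$, and
$s_k^+$ its left derivative at the right endpoint. Then $s_k^-<s_k^+$,
and the cone
\[
\Gamma_k=\{u:u_2\geq s_k^-u_1\ \text{and}\ u_2\geq s_k^+u_1\}
\]
contains no line. All chords of $\varphi$ over $J_k$ have slopes between
$s_k^-$ and $s_k^+$, so
\begin{equation}\label{f: move}
\xi+u\in S_I\qquad\text{whenever }\xi\in S_{I_k},\ u\in\Gamma_k
\text{ and }|u_1|\leq w_j .
\end{equation}
A vector lies outside $\Gamma_k\cup-\Gamma_k$ exactly when its slope is
strictly between $s_k^-$ and $s_k^+$. Call two elements $k$ and $l$ of
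$Q_j$ \emph{distant} if at least two other intervals with indices in
$Q_j$ lie between $I_k$ and $I_l$. In this case $J_k$ and $J_l$ have
disjoint interiors, so the open intervals of slopes are disjoint, and
\eqref{f: cones} applies to $\Gamma_k$ and $\Gamma_l$.

Take a nonnegative integrable function $\kappa$ on $\R$, of integral one,
whose Fourier transform is supported in $[-1/N,1/N]$, and choose $R$ so
that $\int_{|s|>R}\kappa\leq1/(2N)$. Define
\[
\psi(\theta)=\frac{2\log(2N)}{h}\,
\max_{|s|\leq R}\bigl|F_j(\theta+sv/w_j)\bigr| .
\]
For some real $\alpha$, we have $|\xi\cdot v-\alpha|\leq w_j$ on the
spectrum of $F_j$. Let $F_j^\sharp$ be the function with coefficients
$w_j^{-1}(\xi\cdot v-\alpha)\hat F_j(\xi)$. Differentiating
$e^{-i\alpha s/w_j}F_j(\theta+sv/w_j)$ with respect to $s$, we find that
the maximum above is at most
\[
|F_j(\theta)|+\int_{-R}^R|F_j^\sharp(\theta+sv/w_j)|\wrt s .
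\]
Since $\Vert F_j^\sharp\Vert_2\leq\norm{F_j}_2\leq2$, it follows that
$\norm{\psi}_2\leq C/h$. Here and below $C$ may depend on $N$ and $R$,
but not on $A$.

Apply \eqref{f: cones}, with this $\psi$, to every distant pair. For $k$
in $Q_j$, let $G_k$ be the sum of all the resulting polynomials that are
attached to the cone $\Gamma_k$. Then $\re G_k\geq0$ and
$0\leq\hat G_k(0)\leq C/h$. At any given point, the indices $k$ for which
$\re G_k<\psi/2$ include no distant pair, so there are at most three of
them. Hence
\[
\sum_{k\in Q_j}|e^{-G_k}|\leq3+Ne^{-\psi/2}.
\]
Now set
\[
\Phi_{k,j}(\theta)=\int_\R\kappa(s)\,e^{-G_k(\theta+sv/w_j)}\wrt s
\qquad(k\in Q_j).
\]
This function has an absolutely convergent Fourier series and modulus at
most one. Its spectrum lies in $\{u\in\Gamma_k:|u_1|\leq w_j/N\}$, and
$\norm{1-\Phi_{k,j}}_2\leq Ch^{-1/2}$ by \eqref{f: exp}. If
$|F_j(\theta)|>h$, then $\psi(\theta+sv/w_j)\geq2\log(2N)$ whenever
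$|s|\leq R$, and so
\begin{equation}\label{f: damp}
\sum_{k\in Q_j}|\Phi_{k,j}(\theta)|
\leq3+N\Bigl(\frac1{2N}+\frac1{2N}\Bigr)=4 .
\end{equation}

Carry out this construction for each $j$. We remain free to translate
$F_j$ and all the functions $\Phi_{k,j}$ by a common element $\theta_j$
of $\T^2$, since this affects none of the properties listed. Let $\Phi_k$
be the product of the $\Phi_{k,j}$ over all $j$ such that $k\in Q_j$, an
empty product being $1$. We shall take
\[
F=\pm F_0+\sum_{k\geq1}\pm F_k\Phi_k .
\]

First, the spectrum of $F$ lies in $S_I$. Indeed, a frequency of
$F_k\Phi_k$ has the form $\xi+\sum_ju^{(j)}$, where $\xi\in S_{I_k}$, the
vector $u^{(j)}$ is a frequency of $\Phi_{k,j}$, and there are at most
$N$ summands. By \eqref{f: move}, each $\xi+Nu^{(j)}$ lies in $S_I$, and
our frequency is a convex combination of these points and $\xi$.

Next, for all choices of the translations,
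\[
\norm{1-\Phi_k}_2\leq\sum_j\norm{1-\Phi_{k,j}}_2\leq Ch^{-1/2}.
\]
Fix $h$ to be an absolute multiple of $\varepsilon^{-2}$, large enough
that the right hand side is at most $\varepsilon/4$. The function
$\Phi_k$ does not depend on $\theta_k$, so the average of
$\norm{F_k(1-\Phi_k)}_2^2$ over $\theta_k$ is
$\norm{F_k}_2^2\norm{1-\Phi_k}_2^2$. By \eqref{f: children}, we may
therefore choose the translations so that
\[
\sum_{k\geq1}\norm{F_k(1-\Phi_k)}_2^2\leq\varepsilon^2/4 .
\]
Minkowski's inequality and \eqref{f: children} then give
$\sum_{k\geq1}\delta(F_k\Phi_k,a_k)^2\leq\varepsilon^2$, and by
\eqref{f: signs} we may choose the signs so that
$\delta(F,a)\leq\varepsilon$.

Finally, fix $\theta$, and let $j\geq1$ be the first index, if there is
one, for which $|F_j(\theta)|>h$. The terms with $1\leq k<j$, or all the
terms with $k\geq1$ if there is no such $j$, contribute at most $Nh$ to
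$|F(\theta)|$. The term $j$, together with the later terms whose indices
are not in $Q_j$, contributes at most $3M$. As
$|\Phi_k|\leq|\Phi_{k,j}|$ for $k$ in $Q_j$, the remaining terms
contribute at most $4M$, by \eqref{f: damp}. Thus
\[
\norm{F}_\infty\leq\sqrt{N+1}+Nh+7M
\leq\Bigl(C+\frac{28}{64}A\Bigr)\varepsilon^{-2}.
\]
Since $C$ does not depend on $A$, the induction closes if $A\geq2C$. This
proves \eqref{f: approx}.

\subsection{Why every plane convex set has the majorization property}

Let $K$ be a convex subset of $\R^2$. We first show that, if
$a\in\ell^2(K\cap\Z^2)$ and $0<\varepsilon<1$, then there is an $F$ in
$C_K$ such that
\begin{equation}\label{f: approx K}
\norm{F}_\infty\leq C\varepsilon^{-2}\norm{a}_2
\quad\text{and}\quad
\delta(F,a)\leq\varepsilon\norm{a}_2 .
\end{equation}
At the cost of halving $\varepsilon$, we may assume that $a$ has finite
support, and that $K$ is the convex hull of this support. We may then
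enlarge $K$ to a strictly convex body without adding any lattice points.
By John's theorem, there are affine coordinates in which $K$ contains the
unit disc and is contained in the concentric disc of radius $2$.

The larger disc is covered by $16$ equally spaced rotations of the
rectangle
\[
\{(x,y):|x|\leq1/2,\ -2\leq y\leq0\}.
\]
By \eqref{f: signs}, it suffices to treat the part of $a$ in one of them,
and after rotating the coordinates we may suppose that this is the
rectangle displayed. If the $16$ directions are chosen generically, no
two points of the support of $a$ have the same $x$-coordinate. Let
$\varphi$ be the function whose graph is the lower boundary of $K$ over
$(-1,1)$, let $I=[-1/2,1/2]$, and take the function given by
\eqref{f: approx}.

Multiply its Fourier coefficients by $V(y(\xi))$, where $V$ is the
trapezoidal function that is equal to $1$ on $[-2,0]$ and vanishes
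outside $(-5/2,1/2)$. Since $V$ is the Fourier transform of an integrable
function on $\R$, the supremum norm grows by at most an absolute factor.
Since $0\leq V\leq1$, with $V=1$ on the support of $a$, the error
$\delta$ does not grow. Each remaining frequency $(x,y)$ lies on the
segment from $(x,\varphi(x))$ to $(x,1/2)$, and hence in $K$. This proves
\eqref{f: approx K}.

It remains to remove the error. Put $H_0=0$. Given $H_n$ in $C_K$, let
\[
E_n=\{\xi\in K\cap\Z^2:|\hat H_n(\xi)|<(1+2^{-n})|a(\xi)|\},
\qquad r_n=\norm{a\chi_{E_n}}_2 .
\]
Apply \eqref{f: approx K} to $4a\chi_{E_n}$, with
$\varepsilon=4^{-n-2}$, to obtain a function $U_n$, and put
$H_{n+1}=H_n+U_n$. Suppose that $\xi\in E_{n+1}$. If $\xi\notin E_n$,
then $|\hat U_n(\xi)|\geq2^{-n-1}|a(\xi)|$, while if $\xi\in E_n$, then
$|\hat U_n(\xi)|\leq\frac72|a(\xi)|$. In both cases
\[
\bigl|\,|\hat U_n(\xi)|-4|a(\xi)|\chi_{E_n}(\xi)\bigr|
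\geq2^{-n-1}|a(\xi)| .
\]
It follows that
$r_{n+1}\leq2^{n+1}\cdot4^{-n-2}\cdot4r_n=2^{-n-1}r_n$, whence
$r_n\leq2^{-n(n+1)/2}\norm{a}_2$ and
\[
\sum_{n=0}^\infty\norm{U_n}_\infty
\leq C\sum_{n=0}^\infty16^{n}r_n\leq C\norm{a}_2 .
\]
Thus $H_n$ converges uniformly to a function $F$ in $C_K$, with
$\norm{F}_\infty\leq C\norm{a}_2$. As $r_n\to0$, each $\xi$ lies in only
finitely many of the sets $E_n$, so $|\hat F(\xi)|\geq|a(\xi)|$. Hence
\eqref{f: major} holds for $K$, with an absolute constant.

\end{document}
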